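\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\sech}{\operatorname{sech}}

\title{Helical motions, the non-helical solution, and the equivalence of spin conditions beyond dipole order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the Frenkel-Mathisson-Pirani (FMP) and Tulczyjew-Dixon (TD) spin conditions describe the same motion in a curved spacetime. For small spin, a change of variables is shown to map every FMP solution to the motion of a TD body with definite higher multipoles. This holds to all orders in the spin and, in analytic spacetimes, with exponentially small errors. The speed $v$ of the helical motion is conserved to the same accuracy, and the helix acts as a spin-induced quadrupole with coefficient $-3v^{2}/2$. The case $v=0$ gives a general prescription for the non-helical solution, which agrees with the pole-dipole TD solution through cubic order on arbitrary orbits. In a plane gravitational wave the planar FMP equations are reduced to a Kepler problem. This example shows that the orders obtained are optimal, and that an exactly non-helical solution does not exist in general.
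\end{abstract}

\section{Introduction}

A long-standing question about spinning test bodies is whether the predictions of the pole-dipole equations depend on the spin supplementary condition used to close them. The condition selects one of the centroids of the body, and so should be a matter of convention. In flat spacetime this is exactly true. The Tulczyjew-Dixon (TD) condition \cite{Tulczyjew,Dixon} gives a straight worldline. The Frenkel-Mathisson-Pirani (FMP) condition \cite{Mathisson} gives that line together with a family of helices around it, all representing the same body \cite{Helices}.

In curved spacetime the equivalence was examined numerically by Kyrian and Semer\'ak \cite{KS}, and established to dipole order by Costa and Nat\'ario \cite{CN}. Vines et al. \cite{Vines} then performed the shift of the worldline in the action, to quadratic order in the spin and with a quadrupole included, for a family of conditions containing that of Newton and Wigner. For the FMP condition, an explicit momentum-velocity relation and an approximate rule for passing between centroids were given in \cite{CLS}. Beyond quadratic order, the comparisons known to us concern special orbits. Timogiannis et al. \cite{TLA1,TLA2} found that, once the centroid is shifted, the FMP and TD frequencies of circular equatorial orbits around a black hole agree through third order in the spin, and differ at fourth order.

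A related problem, left open in \cite{CN}, is to single out the non-helical FMP solution. This has been done for particular motions \cite{Plyatsko,CLS}, and by a leading order ansatz in \cite{CN}. To our knowledge there is no general rule, nor a proof that a solution which starts out non-helical remains so.

In this paper we address both problems, for arbitrary orbits in an arbitrary spacetime. We show that an FMP solution consists of a TD body, with multipoles that can be computed to any order, and a fast rotation whose amplitude is conserved. In analytic spacetimes the errors in this statement are exponentially small in the spin. The non-helical solution is the one of zero amplitude, and is given by an explicit recursion. We obtain the first terms by which the two pole-dipole theories differ, of order $S^{2}$ for a helix and $S^{4}$ for the non-helical solution. Finally, we show in a plane wave that neither term can be transformed away, and that the exponentially small errors are really present.

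The tools come from Hamiltonian perturbation theory. We use the Hamiltonian form of the FMP equations \cite{Witzany}, a shift along a geodesic as in \cite{Vines}, Moser's deformation argument \cite{Moser}, and Neishtadt's iteration of the averaging method \cite{Neishtadt}. General results on adiabatic invariants, normal forms and slow manifolds for systems with one fast phase can be found in \cite{Kruskal,AV,KW,BH}. Since our symplectic form degenerates as $S\to0$, and the explicit terms are needed, we give the argument in full.

\subsection{Notation and conventions}
\begin{enumerate}
\item The signature is $-+++$. A dot denotes contraction, $(\bS\cdot b)^{\alpha}=S^{\alpha\beta}b_{\beta}$, and $(b\wedge c)^{\alpha\beta}=b^{\alpha}c^{\beta}-c^{\alpha}b^{\beta}$. We write $R(a,b,c,d)=R_{\alpha\beta\mu\nu}a^{\alpha}b^{\beta}c^{\mu}d^{\nu}$, with $[\nabla_{\mu},\nabla_{\nu}]b^{\alpha}=R^{\alpha}{}_{\beta\mu\nu}b^{\beta}$. The covariant differential is $D$.
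\item The FMP centroid is $z$, with 4-velocity $U$, acceleration $a$, momentum $P$ and spin tensor $\bS=S\,\bI$. Here $\bI=e_{1}\wedge e_{2}$, with $e_{1},e_{2}$ spacelike and orthonormal; we call such an $\bI$ a unit bivector. The masses are $m=-P\cdot U$ and $M=\sqrt{-P\cdot P}$, with $P$ future timelike. The TD variables are $X$, $p=Mu$ and $\bS_{\star}=S_{\star}\bI_{\star}$.
\item The small parameter is $S$. In physical terms it is the ratio of $S/m$ to the length scale of the curvature. Estimates are uniform on compact sets. By $\Or(S^{j}|w|)$ we mean a quantity of order $S^{j}$, together with its derivatives, that vanishes at $w=0$.
\item The Hamiltonian vector field of $H$ for a 2-form $\Omega$ is defined by $\iota_{\V_{H}}\Omega=dH$, so that $\V_{G}(H)=-\V_{H}(G)$.
\end{enumerate}

\section{The FMP equations and the center of the helix}

In a purely gravitational field the pole-dipole equations read
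\begin{equation}
\frac{DP^{\alpha}}{d\tau}=F^{\alpha}\equiv-\frac{1}{2}R^{\alpha}{}_{\beta\mu\nu}U^{\beta}S^{\mu\nu},\qquad\frac{D\bS}{d\tau}=P\wedge U .\label{MPD}
\end{equation}
Differentiating the FMP condition $\bS\cdot U=0$ twice, one finds that $m$ and $S$ are constant and that
\begin{equation}
P=mU+P_{\rm hid},\qquad P_{\rm hid}=\bS\cdot a,\qquad ma+\bS\cdot\frac{Da}{d\tau}=F .\label{third}
\end{equation}
Thus $mU$ is the projection of $P$ onto the kernel of $\bS$ \cite{CLS}, and the ``hidden momentum'' $P_{\rm hid}$ is its projection onto the plane of $\bS$. In flat spacetime the solutions are helices, of speed $|P_{\rm hid}|/m$ in the zero 3-momentum frame.

\subsection{Hamiltonian form}\label{sub:Ham}

Fix $S$, and let $\mathcal{P}$ be the 12-dimensional space of triples $(z,P,\bI)$. By the remark just made, $U$ and $m$ are functions on $\mathcal{P}$. Consider the 1-form
\begin{equation}
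\theta=P\cdot dz+S\,e_{2}\cdot De_{1}.\label{theta}
\end{equation}
A rotation of $e_{1},e_{2}$ within their plane changes $\theta$ by a closed form, so $d\theta$ is well defined. The equation $\iota_{\V}d\theta=dH$ describes the extremals of $\int(\theta+H\,d\lambda)$. We make three kinds of variation: a displacement of $z$ with all vectors parallel transported, an infinitesimal Lorentz transformation $\Lambda$ of all vectors, and a change of $P$ alone. They span the tangent space of $\mathcal{P}$, and give respectively
\begin{equation}
\begin{gathered}
\frac{DP_{\alpha}}{d\lambda}=-\frac{1}{2}R_{\alpha\beta\mu\nu}\dot{z}^{\beta}S^{\mu\nu}+\nabla_{\alpha}H,\qquad
\frac{1}{2}\Lambda_{\alpha\beta}\Big(\frac{D\bS}{d\lambda}-P\wedge\dot{z}\Big)^{\alpha\beta}=-\delta_{\Lambda}H,\\
\dot{z}^{\alpha}=-\frac{\partial H}{\partial P_{\alpha}} .
\end{gathered}\label{var}
\end{equation}
For $H=m$ we have $\nabla H=0$, $\delta_{\Lambda}H=0$ and $\dot{z}=U$. Hence the FMP motion is the flow of the Hamiltonian $m$, with $\lambda=\tau$, cf. \cite{Witzany}.

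\subsection{Variables adapted to the helix}

Let $\mathcal{Q}$ be the space of quadruples $(X,p,\bI_{\star},w)$, where $\bI_{\star}$ is a unit bivector obeying the TD condition $\bI_{\star}\cdot p=0$, and $w$ is a vector in its plane. The vector $w$ will encode the size and phase of the helix. We write
\begin{equation}
\begin{gathered}
w=2\sinh(\chi/2)\,n,\qquad\bI_{\star}=n\wedge k,\qquad v=\tanh\chi,\\
\gamma=\cosh\chi=1+\tfrac{1}{2}|w|^{2},\qquad S_{\star}=\gamma S,
\end{gathered}
\end{equation}
with $u,n,k$ orthonormal. The remaining unit vector $\sigma$ of the tetrad points along the spin. Put
\begin{equation}
\xi=\rho\,k,\qquad\rho=\frac{S\sinh\chi}{M}=\frac{vS_{\star}}{M},\qquad n'=\sinh\chi\,u+\cosh\chi\,n .
\end{equation}
We define $\Gamma:\mathcal{Q}\to\mathcal{P}$ by taking $z=\exp_{X}\xi$, and letting $P$ and $\bI$ be the parallel transports of $p$ and $n'\wedge k$ along this geodesic. Leaving the transport understood,
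\begin{equation}
\bS=\bS_{\star}+p\wedge\xi,\qquad U=\gamma(u+vn),\qquad|P_{\rm hid}|=mv,\qquad m=M\gamma .\label{shift}
\end{equation}
This is the usual rule for changing the centroid \cite{KS,CN}, and it is inverted by $\xi=\bS\cdot P/M^{2}$. Since $\sinh\chi\,k=-(1+|w|^{2}/4)^{1/2}\,\bI_{\star}\cdot w$, the maps $\Gamma$ and $\Gamma^{-1}$ are as regular as the metric, including at $w=0$ and $S=0$. In flat spacetime $X$ moves along the axis of the helix, $\rho$ is its radius, and $w$ rotates uniformly.

\section{Equivalence of the FMP and TD conditions to all orders}\label{sec:main}

Let $\mathcal{K}\subset\mathcal{Q}$ be compact and invariant under the rotations of $w$ in its plane. If the metric is analytic, let $\mathcal{E}=e^{-c/S}$, where $c>0$ depends on the metric and on $\mathcal{K}$. If it is only smooth, let $\mathcal{E}=S^{J}$, with $J\ge6$ any integer fixed in advance.

We shall prove the following. \emph{For all sufficiently small $S$ there are an embedding $\Psi=\Gamma+\Or(S^{2})$ of a neighborhood of $\mathcal{K}$ into $\mathcal{P}$, and a mass function $\Mf(X,u,\bI_{\star};\gamma,m)$, such that every FMP solution, written as $\Psi(X,p,\bI_{\star},w)$, has properties (i) and (ii) for as long as $(X,p,\bI_{\star},w)$ stays in $\mathcal{K}$. The function $\Mf$ has property (iii).}
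\begin{enumerate}
\item[(i)] \emph{The amplitude of the helix is conserved:} $|w(\tau)|-|w(0)|=\Or(\tau\mathcal{E})$.
\item[(ii)] \emph{In a parameter $\lambda$ with $d\lambda/d\tau=\gamma+\Or(S^{2})$, and up to terms $\Or(\mathcal{E})$, the variables $(X,p,\bS_{\star})$ obey the closed system}
\begin{equation}
\begin{gathered}
\frac{Dp_{\alpha}}{d\lambda}=-\frac{1}{2}R_{\alpha\beta\mu\nu}\dot{X}^{\beta}S_{\star}^{\mu\nu}-\nabla_{\alpha}\Mf,\qquad
\frac{DS_{\star}^{\alpha\beta}}{d\lambda}=(p\wedge\dot{X})^{\alpha\beta}+\tau^{\alpha\beta},\\
\tfrac{1}{2}\Lambda_{\alpha\beta}\tau^{\alpha\beta}\equiv\delta_{\Lambda}\Mf,\qquad\bS_{\star}\cdot p=0,\qquad M=\Mf,\qquad u\cdot\dot{X}=-1 .
\end{gathered}\label{Dixon}
\end{equation}
\item[(iii)] \emph{$\Mf$ has an asymptotic expansion in $S$ (a finite one in the smooth case), whose coefficients are covariant polynomials in the curvature and its derivatives at $X$. With $M_{0}=m/\gamma$,}
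\begin{equation}
\Mf=M_{0}-\frac{v^{2}S_{\star}^{2}}{2M_{0}}\,Q+\frac{|\bS_{\star}\cdot F_{\star}|^{2}}{2m^{3}}+\Or(S^{3}v^{2}+S^{5}),\label{mass}
\end{equation}
\emph{where $F_{\star}^{\alpha}=-\frac{1}{2}R^{\alpha}{}_{\beta\mu\nu}u^{\beta}S_{\star}^{\mu\nu}$ and}
\begin{equation}
Q=\tfrac{1}{2}\left[R(n,u,n,u)+R(k,u,k,u)\right]+R(n,k,n,k).\label{Q}
\end{equation}
\end{enumerate}

Eqs.~(\ref{Dixon}) are Dixon's equations under the TD condition, with force and torque derived from a mass function. This is the standard way of prescribing induced multipoles \cite{Marsat,Vines}. The phase of the helix does not appear in them. The construction commutes with isometries, so in a stationary spacetime $\mathcal{K}$ need only be compact modulo time translations. For an orbit that remains bound in an analytic stationary spacetime, (i) thus applies over exponentially long times.

The second term of (\ref{mass}) has a simple origin. A mass $M$ placed at $\xi$, carrying the dipole $-M\xi$, has no dipole moment about $X$, but it has the second moment $-M\xi^{i}\xi^{j}$. Averaged over the helix, this produces the bracket in (\ref{Q}). The last term of (\ref{Q}) is relativistic, and comes from the velocity of the centroid. In vacuum, with $\mathbb{E}_{\alpha\beta}=R_{\alpha\mu\beta\nu}u^{\mu}u^{\nu}$, we have $Q=-\frac{3}{2}\mathbb{E}_{\alpha\beta}\sigma^{\alpha}\sigma^{\beta}$, and so
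\begin{equation}
\Mf=M_{0}-\frac{C_{Q}S_{\star}^{2}}{2M_{0}}\,\mathbb{E}_{\alpha\beta}\sigma^{\alpha}\sigma^{\beta}+\Or(S^{3}),\qquad C_{Q}=-\frac{3}{2}v^{2}.\label{CQ}
\end{equation}
In this normalization a Kerr black hole has $C_{Q}=1$. A helical solution therefore moves as a \emph{prolate} body.

The proof occupies the next three subsections. The estimates for the analytic case are in Appendix~\ref{app:A}.

\subsection{The shift of the centroid in curved spacetime}\label{sub:shift}

We first compute $\Gamma^{*}\theta$ exactly. A variation of the point of $\mathcal{Q}$ produces a Jacobi field $Y(t)$ along the geodesic $\exp_{X}(t\xi)$, with initial value $\delta X$ and initial derivative $D\xi$. For vectors $b,c$ parallel along these geodesics,
\[
\frac{d^{2}}{dt^{2}}(b\cdot Y)=R(b,\xi,\xi,Y),\qquad\frac{d}{dt}(b\cdot Dc)=R(b,c,\xi,Y).
\]
Integrating from $0$ to $1$, with $e_{1}=n'$ and $e_{2}=k$, gives $\Gamma^{*}\theta=p\cdot dX+p\cdot D\xi+S\,k\cdot Dn'+\alpha$, where
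\begin{equation}
\alpha=\int_{0}^{1}\left[(1-t)R(p,\xi,\xi,Y)+S\,R(k,n',\xi,Y)\right]dt .\label{alpha}
\end{equation}
Now $p\cdot D\xi=-S\sinh\chi\,k\cdot Du$ and $S\,k\cdot Dn'=S\sinh\chi\,k\cdot Du+S_{\star}k\cdot Dn$. Hence
\begin{equation}
\Gamma^{*}d\theta=\Omega+d\alpha,\qquad\Omega=d\left(p\cdot dX+S_{\star}\,k\cdot Dn\right),\qquad m\circ\Gamma=H_{0}\equiv M\gamma .\label{pull}
\end{equation}
The form $\Omega$ is regular at $w=0$. Indeed, $d(k\cdot Dn)$ depends only on the plane of $\bI_{\star}$, while $(\gamma-1)k\cdot Dn=-\frac{1}{2}(\bI_{\star}\cdot w)\cdot Dw$.

\emph{The inverse of $\Omega$.} --- Write $\Omega=dp\wedge dX+S\,\Omega_{1}$. On a fiber of fixed $(X,p)$, the form $\Omega_{1}$ is the sum of $d\gamma\wedge(k\cdot Dn)$, which is an area form in $w$, and $\gamma$ times an area form on the sphere of directions $\sigma$. It is thus nondegenerate on the fibers. In base and fiber coordinates the matrix of $\Omega$ is
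\[
\begin{pmatrix}A_{0}+SA & SB\\ -SB^{T} & SC\end{pmatrix},
\]
with $A_{0}$ and $C$ invertible. Block elimination shows that every block of the inverse is regular at $S=0$, except the fiber-fiber block, which has a simple pole. In particular $\V_{H}=S^{-1}\Pi(dH)$ with $\Pi$ regular, and $\V_{M}$ is regular, with $\V_{M}(X)=u+\Or(S)$.

The rotations $w\mapsto{\rm rot}_{s}w$ preserve $\Omega$. Their generator is $\Rot\equiv\V_{S_{\star}}$, which acts by $\Rot(n)=-k$, $\Rot(k)=n$. Therefore
\begin{equation}
\V_{H_{0}}=\frac{M}{S}\Rot+\gamma\V_{M}.\label{V0}
\end{equation}
The Hamiltonian field of a rotation invariant function is tangent to the fixed set $\{w=0\}$.

\emph{Removing $d\alpha$.} --- We have $Y=\delta X+\Or(S)$. So the $dX$ components of $\alpha$ are $\Or(S^{2}|w|)$, and the others are $\Or(S^{3}|w|)$. Following Moser \cite{Moser}, define $\mathsf{T}_{t}$ by $\iota_{\mathsf{T}_{t}}(\Omega+t\,d\alpha)=-\alpha$. By the block structure above, $\mathsf{T}_{0}=\Or(S^{2}|w|)$ and $\Omega^{-1}d\alpha=\Or(S)$, whence $\mathsf{T}_{t}=\mathsf{T}_{0}+\Or(S^{3}|w|)$. The flow $\Theta_{t}$ of $\mathsf{T}_{t}$ satisfies $\frac{d}{dt}\Theta_{t}^{*}(\Omega+t\,d\alpha)=0$. Thus $\Theta_{1}$ brings the 2-form to $\Omega$, and the Hamiltonian to $H_{0}+f_{0}$, where
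\[
f_{0}=dH_{0}(\mathsf{T}_{0})+\Or(S^{3}|w|)=\alpha(\V_{H_{0}})+\Or(S^{3}|w|).
\]
By (\ref{V0}), along $\V_{H_{0}}$ we have $\delta X=\gamma u+\Or(S)$ and $D\xi=\gamma vn+\Or(S)$, so that $Y=\gamma(u+tvn)+\Or(S)$. Insert this in (\ref{alpha}), and use $S\rho\,n'=M\rho^{2}u+S_{\star}\rho\,n$, $vS_{\star}=M\rho$ and $F_{\star}\cdot\xi=S_{\star}\rho\,R(k,u,k,n)$. The result is
\begin{equation}
f_{0}=\gamma\Big\{\Big(1+\frac{v^{2}}{3}\Big)F_{\star}\cdot\xi+\frac{M\rho^{2}}{2}\big[R(k,u,k,u)+R(k,n,k,n)\big]\Big\}+\Or(S^{3}|w|).\label{f0}
\end{equation}

\subsection{Averaging over the helical motion}\label{sub:avg}

Let $\langle f\rangle$ denote the average of $f$ over the rotations of $w$. Suppose that the Hamiltonian is $H_{0}+N+f$, with $N$ invariant; initially $N=0$ and $f=f_{0}$. Put
\begin{equation}
G=\frac{1}{2\pi M}\int_{0}^{2\pi}(s-\pi)\,f\circ{\rm rot}_{s}\,ds,\qquad\Z=\V_{SG}=\Pi(dG).\label{G}
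\end{equation}
Then $G$ vanishes at $w=0$, and an integration by parts gives $M\Rot(G)=f-\langle f\rangle$. By (\ref{V0}),
\begin{equation}
h\equiv\Z(H_{0})=-(f-\langle f\rangle)-S\gamma\V_{M}(G).\label{h}
\end{equation}
The flow $\Phi_{t}$ of $\Z$ preserves $\Omega$. By Taylor's formula, $\Phi_{1}$ turns the Hamiltonian into $H_{0}+N_{+}+f_{+}$, with
\begin{equation}
N_{+}=N+\langle f\rangle,\qquad f_{+}=-S\gamma\V_{M}(G)+\int_{0}^{1}\Z\big[(1-t)h+N+f\big]\circ\Phi_{t}\,dt .\label{step}
\end{equation}
Since $N$ and $f$ are $\Or(S^{2})$, each step gains a power of $S$, and the remainder after $j$ steps is $f_{j}=\Or(S^{j+2})$. In the smooth case we stop after $J$ steps. In the analytic case, Appendix~\ref{app:A} shows that a number of steps proportional to $1/S$ leaves an exponentially small remainder. Let $\Psi$ be the composition of $\Gamma$, $\Theta_{1}$ and all the maps $\Phi_{1}$. In both cases
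\begin{equation}
\Psi^{*}d\theta=\Omega,\qquad m\circ\Psi=H_{0}+N+f,\qquad f,\ df=\Or(S\mathcal{E}).\label{normal}
\end{equation}

The functions $H_{0}$ and $N$ are invariant, so $d\gamma/d\tau=-\Rot(f)/S=\Or(|w|\mathcal{E})$. Since $d\gamma=|w|\,d|w|$, this proves (i).

Next, define $\Mf$ as the value of $M$ that solves $H_{0}+N=m$. It exists and is invariant, because $\partial_{M}(H_{0}+N)=\gamma+\Or(S^{2})$. For a fixed number $m$ we can write $H_{0}+N-m=\kappa\,(M-\Mf)$, with $\kappa=\gamma+\Or(S^{2})$. On a solution, $M-\Mf=-f/\kappa=\Or(S\mathcal{E})$. The FMP vector field is therefore
\[
\kappa\V_{M-\Mf}+(M-\Mf)\V_{\kappa}+\V_{f}=\kappa\V_{M-\Mf}+\Or(\mathcal{E}).
\]
Set $d\lambda=\kappa\,d\tau$. The first two variations of Sec.~\ref{sub:Ham} leave $\gamma$ unchanged, so they apply word for word to the 1-form in (\ref{pull}), with $H=M-\Mf$. They give the first line of (\ref{Dixon}). Varying $M$ gives $u\cdot\dot{X}=-1$. This proves (ii).

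\subsection{The mass function}

By the Jacobi equation, the Taylor coefficients of $\alpha$ in $S$ are covariant polynomials in the curvature and its derivatives. The same holds for $\Omega$, written in terms of covariant differentials. Inversion of a power series, differentiation and averaging preserve this property, which gives the first part of (iii). No step involves an arbitrary choice, so $\Psi$ and $\Mf$ respect isometries. Where the metric is flat near $X$, we have $\Psi=\Gamma$ and $\Mf=M_{0}$.

The first term in (\ref{f0}) is odd in $w$, hence
\begin{equation}
N=\tfrac{1}{2}\gamma M\rho^{2}Q+N|_{w=0}+\Or(S^{3}|w|^{2}).\label{N}
\end{equation}
It remains to find $N|_{w=0}=\sum_{j}f_{j}|_{w=0}$. The term $j=0$ vanishes, and the terms $j\ge3$ add up to $\Or(S^{5})$. The first term of $f_{+}$ in (\ref{step}) vanishes at $w=0$, so $f_{2}|_{w=0}=\Or(S^{5})$ as well. For $j=1$, use (\ref{h}) and $\langle f_{0}\rangle=\Or(S^{2}|w|^{2})$ to obtain $f_{1}|_{w=0}=\frac{1}{2}\Z(f_{0})+\Or(S^{5})$. From (\ref{f0}),
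\[
f_{0}=b\cdot w+\Or(S^{3}|w|+S^{2}|w|^{2}),\qquad b=\frac{\bS_{\star}\cdot F_{\star}}{M}.
\]
On the other hand $\Z(H_{0})=M\,w\cdot\Z(w)+\gamma\Z(M)$, where $\Z(M)=-S\V_{M}(G)=\Or(S^{3}|w|)$. Comparing with (\ref{h}) at first order in $w$ gives $\Z(w)=-b/M+\Or(S^{3})$ at $w=0$. Therefore
\[
N|_{w=0}=-\frac{|b|^{2}}{2M}+\Or(S^{5})=-\frac{|\bS_{\star}\cdot F_{\star}|^{2}}{2M^{3}}+\Or(S^{5}).
\]
Solving $M\gamma+N=m$ for $M$ now yields (\ref{mass}), and completes the proof.

\subsection{The non-helical solution}

We define the non-helical states as the set $\mathcal{N}=\Psi(\{w=0\})$. By (i), a solution that starts on $\mathcal{N}$ stays within $\Or(\tau\mathcal{E})$ of it. We shall now show that $\mathcal{N}$ can be found without computing $\Psi$.

The map $\Gamma$ takes $\{w=0\}$ onto $\{P_{\rm hid}=0\}$. Hence, at fixed $m$, the set $\mathcal{N}$ is a graph $P_{\rm hid}=\Or(S^{2})$ over $(z,U,\bI)$, with an asymptotic expansion in $S$. By (\ref{third}), the component of $a$ along the spin is that of $F/m$, and its component in the plane of $\bI$ is $-\bI\cdot P_{\rm hid}/S$. So on $\mathcal{N}$ the acceleration has an expansion
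\[
a\sim\sum_{j\ge1}S^{j}a_{j}(z,U,\bI).
\]
The FMP vector field is tangent to $\mathcal{N}$ up to $\Or(\mathcal{E})$. This series must therefore solve the last of Eqs.~(\ref{third}) order by order, with $DU/d\tau=a$ and $D\bI/d\tau=(\bI\cdot a)\wedge U$.

Let $\mathcal{D}_{0}$ be the covariant derivative along the geodesic tangent to $U$, with $U$ and $\bI$ parallel transported. For $i\ge1$, let $\mathcal{D}_{i}$ be the derivative at fixed $z$ in the direction $\delta U=a_{i}$, $\delta\bI=(\bI\cdot a_{i})\wedge U$. Equating powers of $S$,
\begin{equation}
ma_{1}^{\alpha}=-\frac{1}{2}R^{\alpha}{}_{\beta\mu\nu}U^{\beta}I^{\mu\nu},\qquad
ma_{j+1}=-\bI\cdot\sum_{i=0}^{j-1}\mathcal{D}_{i}a_{j-i}.\label{rec}
\end{equation}
These equations determine every $a_{j}$ \emph{uniquely}. They are a reduction of order, like the one that describes the critical manifold of the Lorentz-Dirac equation \cite{Spohn}. The first two terms give
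\begin{equation}
P=mU+\frac{\bS\cdot F}{m}-\frac{\bS\cdot(\bS\cdot\mathcal{D}_{0}F)}{m^{2}}+\Or(S^{4}).\label{Pnh}
\end{equation}

The prescription is then as follows. \emph{Given $z$, $U$, $\bS$ and $m$, start the FMP equations with}
\[
P=mU+\bS\cdot\sum_{i=1}^{j}S^{i}a_{i}.
\]
\emph{The residual helical motion has speed $\Or(S^{j+2}+\tau\mathcal{E})$ for as long as the solution stays in $\Psi(\mathcal{K})$.} Indeed, the initial state lies within $\Or(S^{j+2}+\mathcal{E})$ of $\mathcal{N}$, the derivatives of $\Psi^{-1}$ are bounded uniformly in $S$, and (i) applies. (In the smooth case we take $J\ge j+2$.) The ansatz used in \cite{CN} is the case $j=1$.

\subsection{The order to which the pole-dipole descriptions agree}\label{sub:order}

Differentiating $\bS_{\star}\cdot p=0$ in (\ref{Dixon}) gives
\[
M^{2}\dot{X}^{\alpha}=Mp^{\alpha}-\tau^{\alpha\beta}p_{\beta}-S_{\star}^{\alpha\beta}\frac{Dp_{\beta}}{d\lambda}.
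\]
For small $S$ this can be solved for $\dot{X}$. Eqs.~(\ref{Dixon}) thus form an ordinary differential system for $(X,p,\bS_{\star})$, with a Lipschitz constant independent of $S$. We can compare its solutions by Gronwall's inequality.

\emph{Helical solutions.} --- Over a fixed interval of $\lambda$, the variables $(X,p,\bS_{\star})$ stay within $\Or(S^{2})$ of a pole-dipole TD solution, which is the equivalence found in \cite{CN}. They stay within $\Or(S^{3})$ of a TD solution carrying the quadrupole term in (\ref{mass}). In the analytic case they stay exponentially close to a solution of the full system (\ref{Dixon}), for $\lambda$ up to a small constant times $1/S$.

\emph{Non-helical solutions.} --- Suppose that initially $P=mU+\bS\cdot F/m+\Or(S^{3})$. Then $w=\Or(S^{3})$ over a fixed interval, and by (\ref{mass}) the extra force and torque in (\ref{Dixon}) are $\Or(S^{4})$.

In this case $\Psi$ may be replaced by $\Gamma$. To see this, note that $\Z(y)=-S\V_{y}(G)$ vanishes at $w=0$ for every invariant function $y$. So $\Phi_{1}$ changes $(X,p,\bI_{\star})$ by $\Or(S^{2}|w|)$, as does $\Theta_{1}$. Since $w=\Or(S^{2})$ at every stage of the composition, these changes are $\Or(S^{4})$. The steps after the second contribute $\Or(S^{4})$ in any case.

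We conclude that \emph{on an arbitrary orbit, the non-helical FMP solution, shifted by the rule (\ref{shift}), coincides with a pole-dipole TD solution up to $\Or(S^{4})$ over any fixed interval of time.} This extends to all orbits and spacetimes the agreement found for circular orbits in \cite{TLA1,TLA2}. The first discrepancy is the third term of (\ref{mass}).

\section{Comparison of the two conditions in a plane gravitational wave}

One might hope that a better change of variables would remove the extra terms in (\ref{mass}), or the errors $\Or(\mathcal{E})$. We show that this is not so, using the vacuum metric
\begin{equation}
ds^{2}=-2\,d\zeta\,d\eta+dx_{1}^{2}+dx_{2}^{2}+W(\zeta)(x_{1}^{2}-x_{2}^{2})\,d\zeta^{2}.
\end{equation}
For other treatments of spinning particles in plane waves, see \cite{MTW,Wang,Andrzejewski}. We consider motion in the hypersurface $x_{2}=0$, with spin along $\partial_{2}$. These states are fixed by the reflection $x_{2}\to-x_{2}$. They therefore form an invariant set, on which the motion is governed by the restriction of $\theta$.

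\subsection{Reduction to a Kepler problem}

Use the frame $\ell=\partial_{\eta}$, $e=\partial_{1}$, $\bar{\ell}=\partial_{\zeta}+\frac{1}{2}Wx_{1}^{2}\partial_{\eta}$, for which $D\ell=0$ and $De=-Wx_{1}\,d\zeta\,\ell$. Write
\[
U=q\bar{\ell}+q\beta e+\frac{1+q^{2}\beta^{2}}{2q}\,\ell,\qquad e_{1}=e+\beta\ell,\qquad e_{2}=U-\frac{\ell}{q},
\]
and let $\varpi=-P\cdot\ell$, $P_{1}=P\cdot e$. On a level set of $m=-P\cdot U$ the remaining component of $P$ can be eliminated, and (\ref{theta}) becomes
\[
\theta=-\varpi\,d\eta+P_{1}dx_{1}-Sq\,d\beta+\Big[\frac{\varpi}{2}Wx_{1}^{2}+SqWx_{1}+\frac{\varpi}{2}\beta^{2}-P_{1}\beta+\frac{\varpi}{2q^{2}}-\frac{m}{q}\Big]d\zeta .
\]
Introduce $\bar{x}=x_{1}+Sq/\varpi$, $\bar{\eta}=\eta+SqP_{1}/\varpi^{2}$ and $\bar{\beta}=\beta-P_{1}/\varpi$. Up to an exact form,
\begin{equation}
\begin{gathered}
\theta=-\varpi\,d\bar{\eta}+P_{1}d\bar{x}+S\bar{\beta}\,dq+\Big[\frac{\varpi}{2}W\bar{x}^{2}-\frac{P_{1}^{2}}{2\varpi}+\frac{\varpi}{2}\bar{\beta}^{2}+\mathcal{L}\Big]d\zeta,\\
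\mathcal{L}=\frac{\varpi}{2q^{2}}-\frac{m}{q}-\frac{S^{2}Wq^{2}}{2\varpi}.
\end{gathered}\label{thetaPW}
\end{equation}
The motions are the extremals of $\int\theta$. With primes denoting $d/d\zeta$, we find that $\varpi$ is constant, $\bar{x}''=W\bar{x}$, $\bar{\beta}=-Sq'/\varpi$ and $S\bar{\beta}'=\partial_{q}\mathcal{L}$. In terms of $r=mq/\varpi$ and $\epsilon=\varpi S/m^{2}$, the last equation and the relation $|P_{\rm hid}|^{2}=m^{2}-M^{2}$ read
\begin{equation}
\epsilon^{2}(r''-Wr)=\frac{1}{r^{3}}-\frac{1}{r^{2}},\qquad\frac{|P_{\rm hid}|^{2}}{m^{2}}=\epsilon^{2}r'^{2}+\Big(1-\frac{1}{r}\Big)^{2}.\label{Kepler}
\end{equation}
This is the radial Kepler equation with a tidal term, and it is \emph{exact}. Outside the wave the speed of the helix is the eccentricity, and the non-helical solution is the circular orbit $r=1$.

\subsection{The delay produced by the wave}

Let $W$ be smooth and of compact support. Before and after the wave spacetime is flat, so there is no ambiguity about which TD solution corresponds to a given FMP one. We send in such a pair, and compare the outgoing TD centroids.

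For the system (\ref{Dixon}) the computation above applies with $U$, $m$, $S$ replaced by $u$, $\Mf$, $S_{\star}$. Now $\bar{\beta}=0$ and $q=\varpi/\Mf$. The isometries of the wave act transitively on $(\eta,x_{1},\beta)$, so on the mass shell $\Mf$ depends only on $\zeta$ and $\varpi$. Then (\ref{thetaPW}) holds with
\[
\mathcal{L}_{\star}=-\frac{\Mf^{2}}{2\varpi}-\frac{S_{\star}^{2}W\varpi}{2\Mf^{2}},\qquad\bar{\eta}'=\frac{W\bar{x}^{2}}{2}+\frac{P_{1}^{2}}{2\varpi^{2}}+\partial_{\varpi}\mathcal{L}_{\star}.
\]
The transverse motion does not depend on $\Mf$. In this spacetime $\mathbb{E}_{\alpha\beta}\sigma^{\alpha}\sigma^{\beta}=Wq^{2}$ and $|\bS_{\star}\cdot F_{\star}|=S_{\star}^{2}|W|q^{2}$. By (\ref{mass}), $\mathcal{L}_{\star}$ exceeds its pole-dipole value ($\Mf=M_{0}$) by
\[
-\frac{3v^{2}S_{\star}^{2}W\varpi}{4M_{0}^{2}}-\frac{S^{4}W^{2}\varpi^{3}}{2m^{6}}+\Or(S^{3}v^{2}+S^{5}).
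\]
The two outgoing centroids are thus displaced along the null vector $\ell$ by
\begin{equation}
\Delta\eta=-\frac{3v^{2}S_{\star}^{2}}{4M_{0}^{2}}\int W\,d\zeta-\frac{3\varpi^{2}S^{4}}{2m^{6}}\int W^{2}d\zeta+\Or(S^{3}v^{2}+S^{5}).\label{delay}
\end{equation}

The second term can be checked directly. For $\bar{x}=P_{1}=0$, Eq.~(\ref{thetaPW}) gives $2\varpi^{2}\bar{\eta}'/m^{2}=\epsilon^{2}r'^{2}+r^{-2}+\epsilon^{2}Wr^{2}$. The non-helical series for (\ref{Kepler}) is $r=1+\epsilon^{2}W+\epsilon^{4}(4W^{2}-W'')+\dots$, and it turns the right side into $1-\epsilon^{2}W+\epsilon^{4}(2W''-3W^{2})+\dots$. The pole-dipole TD value is exactly $1-\epsilon^{2}W$, and integrating the difference reproduces (\ref{delay}).

A change of variables that reduces to the rule (\ref{shift}) in flat regions cannot alter $\Delta\eta$. Hence \emph{the two pole-dipole theories are inequivalent at order $S^{2}$ for helical solutions, if $\int W\,d\zeta\ne0$, and at order $S^{4}$ for non-helical ones, for every $W\not\equiv0$.} The orders in Sec.~\ref{sub:order} are optimal.

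\subsection{Excitation of the helical motion}

Let $r=1$ before the wave, and put $r=1+\psi$. To first order in the amplitude of $W$, at fixed $\epsilon$, Eq.~(\ref{Kepler}) is $\epsilon^{2}\psi''+\psi=\epsilon^{2}W$. The outgoing helix therefore has speed
\[
v_{\rm out}=\epsilon\left|\int W(\zeta)e^{-i\zeta/\epsilon}d\zeta\right|+\Or(W^{2}).
\]
For any given $\epsilon>0$ this is nonzero for suitable weak waves of compact support. It follows that \emph{no local rule that gives $P_{\rm hid}=0$ in flat regions can be exactly preserved by the FMP equations in all vacuum spacetimes.}

Analyticity does not help. Take $W=W_{0}\sech\zeta$, with any fixed $W_{0}\ne0$. We prove in Appendix~\ref{app:B} that, for small $\epsilon$, Eq.~(\ref{Kepler}) has exactly one solution with $P_{\rm hid}\to0$ as $\zeta\to-\infty$. For this solution $|P_{\rm hid}|/m$ tends, as $\zeta\to+\infty$, to
\begin{equation}
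v_{\rm out}=2\pi|W_{0}|\,\epsilon\,e^{-\pi/(2\epsilon)}\left[1+\Or\big(\epsilon\log(1/\epsilon)\big)\right].\label{vout}
\end{equation}
The solution that is non-helical in the past is thus helical in the future. The non-helical solution is defined up to an exponentially small ambiguity, and in general no better.

\section{Conclusion}

We have shown that the equivalence of the FMP and TD conditions extends to all orders in the spin, provided the TD body is given the multipoles contained in the mass function (\ref{mass}). Without those multipoles it holds through first order for the helical solutions and through third order for the non-helical one. The plane wave shows that in general it holds no further. Helices of different speeds represent the same body in flat spacetime, but in a curved one they correspond to different quadrupoles, $C_{Q}=-3v^{2}/2$ in vacuum.

The non-helical solution is selected by the recursion (\ref{rec}), and it persists for exponentially long times on bound orbits in analytic stationary spacetimes. An exact local prescription does not exist.

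Our results require the spin to be small and the motion to stay in a compact set (modulo isometries), on which $v$ is bounded away from $1$. We have not estimated the constant $c$ in general. Electromagnetic fields, and spin conditions involving an external observer, have not been considered.

\appendix

\section{The exponential estimate in analytic spacetimes}\label{app:A}

We follow the scheme of \cite{Neishtadt}. Let $\mathcal{K}'$ be a compact invariant neighborhood of $\mathcal{K}$. Extend $\mathcal{Q}$ near $\mathcal{K}'$ to a complex manifold, with a Hermitian metric invariant under the real rotations of $w$. Let $\mathcal{U}_{r}$ be the set of points at distance less than $r$ from $\mathcal{K}'$, and $\|\cdot\|_{r}$ the supremum norm on it. For some $r_{0}>0$, the objects $M^{-1}$, $\gamma$, $\Pi$, $\V_{M}$ and $f_{0}/S^{2}$ are holomorphic on $\mathcal{U}_{r_{0}}$ and bounded uniformly in small $S$. Say $\|f_{0}\|_{r_{0}}\le AS^{2}$. Below, $C$ denotes constants independent of $S$ and of the step.

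Consider one step of Sec.~\ref{sub:avg}, and let $S\le\delta<r\le r_{0}$. From (\ref{G}), $\|G\|_{r}\le C\|f\|_{r}$. By Cauchy's inequality and (\ref{h}), on $\mathcal{U}_{r-\delta/3}$ we have $|\Z|\le C\|f\|_{r}/\delta$ and $|h|\le C\|f\|_{r}$. If $C\|f\|_{r}\le\delta^{2}$, then $\Phi_{t}$ maps $\mathcal{U}_{r-\delta}$ into $\mathcal{U}_{r-2\delta/3}$ for $0\le t\le1$. A second use of Cauchy's inequality in (\ref{step}) gives
\begin{equation}
\|f_{+}\|_{r-\delta}\le C\left(\frac{S}{\delta}+\frac{\|N\|_{r}+\|f\|_{r}}{\delta^{2}}\right)\|f\|_{r}.\label{est}
\end{equation}

Choose $L\ge1$ with $C(1/L+4A/L^{2})\le1/2$, and perform $\lfloor r_{0}/(4LS)\rfloor$ steps in all. The steps themselves do not depend on $\delta$, so we may estimate them in different ways.

Fix $j\ge1$, and use $\delta=r_{0}/(4j)$ for the first $j$ steps. For $S$ small enough, (\ref{est}) gives $\|f_{i}\|=\Or(S^{i+2})$ for $i\le j$, and $\|N\|+\|f\|\le2AS^{2}$ at the end of them. For the remaining steps use $\delta=LS$. As long as $\|N\|+\|f\|\le4AS^{2}$, each step is allowed and halves $\|f\|$. The total further change of $N$ is then at most $2\|f_{j}\|=\Or(S^{j+2})$, so this condition persists by induction. The total further displacement is at most $C\|f_{j}\|/S=\Or(S^{j+1})$.

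The width lost is at most $r_{0}/2$. On $\mathcal{U}_{r_{0}/2}$ the final remainder is $\Or(2^{-r_{0}/(4LS)})$, and the composed map is within $\Or(S^{2})$ of the identity. Cauchy's inequality gives the same bounds for the derivatives near $\mathcal{K}$. This proves (\ref{normal}) for any $c<r_{0}\log2/(4L)$, and shows that $\Psi$ is an embedding. Since $j$ was arbitrary, $N$ and $\Psi$ have the asymptotic expansions obtained from finitely many steps.

\section{The helix excited by an analytic pulse}\label{app:B}

We prove (\ref{vout}) by comparing the solutions that decay at $\zeta=\mp\infty$ near a complex singularity, an idea familiar from \cite{KruskalSegur}. Constants may depend on $W_{0}$. With $r=1+\psi$, Eq.~(\ref{Kepler}) is
\[
\epsilon^{2}\psi''+\psi=\epsilon^{2}W+\mathcal{F}(\psi),\qquad\mathcal{F}(\psi)=\epsilon^{2}W\psi+\psi-\frac{\psi}{(1+\psi)^{3}}.
\]

\subsection{The incoming solution}

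Let $\zeta=x+iy$ range over the half-strip $x\le0$, $|y|\le y_{1}\equiv\pi/2-\epsilon$, and set $\omega=|\sech\zeta|\le2/\epsilon$. Since $|\cosh\zeta|^{2}=\sinh^{2}x+\cos^{2}y$,
\begin{equation}
\int_{0}^{\infty}\cosh(x-s)\,\omega(\zeta-s)^{2}ds=\int_{|\sinh x|}^{\infty}\frac{dt}{t^{2}+\cos^{2}y}\le\frac{\pi}{2}\,\omega(\zeta).\label{weight}
\end{equation}
The operator $\mathcal{G}f(\zeta)=\epsilon^{-1}\int_{0}^{\infty}\sin(s/\epsilon)f(\zeta-s)\,ds$ inverts $\epsilon^{2}\partial_{\zeta}^{2}+1$. Let $\psi_{0}=\mathcal{G}(\epsilon^{2}W)$. Integrate by parts once, and use $|W'|\le|W_{0}|\,\omega^{2}\cosh x$ and (\ref{weight}). This gives $|\psi_{0}|\le3|W_{0}|\epsilon^{2}\omega$.

Consider the functions that are continuous on the half-strip, holomorphic inside it, real on the real axis, and bounded by $4|W_{0}|\epsilon^{2}\omega$. For these,
\[
|\mathcal{F}(\psi)-\mathcal{F}(\tilde{\psi})|\le C\epsilon^{2}\omega\,|\psi-\tilde{\psi}|.
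\]
By (\ref{weight}), the map $\psi\mapsto\psi_{0}+\mathcal{G}\mathcal{F}(\psi)$ is a contraction of this set in the norm $\sup|\psi|/\omega$, with constant $\Or(\epsilon)$. Its fixed point satisfies
\begin{equation}
|\psi-\psi_{0}|\le C\epsilon^{3}\omega,\qquad|\psi'|\le C\epsilon\,\omega .\label{fixed}
\end{equation}
The second bound follows from $\psi_{0}'=\mathcal{G}(\epsilon^{2}W')$ and $(\mathcal{G}f)'=\epsilon^{-2}\int_{0}^{\infty}\cos(s/\epsilon)f(\zeta-s)\,ds$.

\subsection{The derivative at the center of the pulse}

Put $g(y)={\rm Im}\,\psi(iy)$, so that $g(0)=0$ and $g'(0)=\psi'(0)$. As $W(iy)$ is real, we have $-\epsilon^{2}g''+g=\vartheta g$, with $|\vartheta|\le C\epsilon^{2}/\cos y$. Thus
\[
g(y)=\epsilon\psi'(0)\sinh\frac{y}{\epsilon}-\frac{1}{\epsilon}\int_{0}^{y}\sinh\frac{y-t}{\epsilon}\,\vartheta(t)g(t)\,dt .
\]
Divide by $\sinh(y/\epsilon)$, and use $\sinh a\sinh b\le\frac{1}{2}\sinh(a+b)$ for $a,b\ge0$. Since $\epsilon^{-1}\int_{0}^{y_{1}}|\vartheta|\,dt=\Or(\epsilon\log(1/\epsilon))$, Gronwall's inequality gives
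\[
g(y_{1})=\epsilon\psi'(0)\sinh(y_{1}/\epsilon)\left[1+\Or(\epsilon\log(1/\epsilon))\right].
\]
For $\psi_{0}$ the same relation holds with no error, and
\[
\psi_{0}'(0)=W_{0}\int_{0}^{\infty}\cos(s/\epsilon)\sech s\,ds=\frac{\pi W_{0}}{2}\sech\frac{\pi}{2\epsilon}.
\]
Hence ${\rm Im}\,\psi_{0}(iy_{1})$ is asymptotic to $\pi W_{0}\epsilon/(2e)$. By (\ref{fixed}), it differs from $g(y_{1})$ by only $\Or(\epsilon^{2})$. We conclude that
\begin{equation}
\psi'(0)=\psi_{0}'(0)\left[1+\Or(\epsilon\log(1/\epsilon))\right].\label{center}
\end{equation}

\subsection{The outgoing solution}

Let $r$ be the continuation of $1+\psi$ to real $\zeta\ge0$. Since $W$ is even, $\bar{r}(\zeta)=1+\psi(-\zeta)$ is another solution there, and it tends to $1$. The difference $\Delta=r-\bar{r}$ has $\Delta(0)=0$ and $\Delta'(0)=2\psi'(0)$. With $V(r)=\frac{1}{2}(1-1/r)^{2}$, and a subscript $r$ denoting its derivative, define
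\[
K=\tfrac{1}{2}\epsilon^{2}\Delta'^{2}+V(r)-V(\bar{r})-V_{r}(\bar{r})\Delta .
\]
While $r$ is close to $1$, $K$ is comparable to $\epsilon^{2}\Delta'^{2}+\Delta^{2}$. By (\ref{Kepler}) and (\ref{fixed}),
\[
K'=\epsilon^{2}W\Delta\Delta'+\bar{r}'\left[V_{r}(r)-V_{r}(\bar{r})-V_{rr}(\bar{r})\Delta\right],\qquad|K'|\le C\epsilon\,K\sech\zeta .
\]
So $r$ does remain close to $1$, and $K$ has the limit $K(0)[1+\Or(\epsilon)]$. By the second of Eqs.~(\ref{Kepler}), this limit is $v_{\rm out}^{2}/2$. Hence $v_{\rm out}=2\epsilon|\psi'(0)|[1+\Or(\epsilon)]$, which together with (\ref{center}) is (\ref{vout}).

Finally, take any solution with $P_{\rm hid}\to0$ as $\zeta\to-\infty$, and form $K$ relative to $1+\psi$. It obeys the same inequality and tends to zero at $-\infty$, so it vanishes identically. This proves uniqueness.

\begin{thebibliography}{99}

\bibitem{Tulczyjew} W.~Tulczyjew. Motion of multipole particles in general relativity theory. {\em Acta Phys. Pol.}, 18:393, 1959.

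\bibitem{Dixon} W.~G. Dixon. Dynamics of extended bodies in general relativity. I. Momentum and angular momentum. {\em Proc. Roy. Soc. Lond. A}, 314:499, 1970.

\bibitem{Mathisson} M.~Mathisson. Neue Mechanik materieller Systeme. {\em Acta Phys. Pol.}, 6:163, 1937.

\bibitem{Helices} L.~F. Costa, C.~Herdeiro, J.~Nat\'ario, and M.~Zilh\~ao. Mathisson's helical motions for a spinning particle: are they unphysical? {\em Phys. Rev. D}, 85:024001, 2012.

\bibitem{KS} K.~Kyrian and O.~Semer\'ak. Spinning test particles in a Kerr field - II. {\em Mon. Not. R. Astron. Soc.}, 382:1922, 2007.

\bibitem{CN} L.~F.~O. Costa and J.~Nat\'ario. Center of mass, spin supplementary conditions, and the momentum of spinning particles. arXiv:1410.6443, 2014.

\bibitem{Vines} J.~Vines, D.~Kunst, J.~Steinhoff, and T.~Hinderer. Canonical Hamiltonian for an extended test body in curved spacetime: To quadratic order in spin. {\em Phys. Rev. D}, 93:103008, 2016.

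\bibitem{CLS} L.~F.~O. Costa, G.~Lukes-Gerakopoulos, and O.~Semer\'ak. Spinning particles in general relativity: Momentum-velocity relation for the Mathisson-Pirani spin condition. {\em Phys. Rev. D}, 97:084023, 2018.

\bibitem{TLA1} I.~Timogiannis, G.~Lukes-Gerakopoulos, and T.~A. Apostolatos. Spinning test body orbiting around a Schwarzschild black hole: Comparing spin supplementary conditions for circular equatorial orbits. {\em Phys. Rev. D}, 104:024042, 2021.

\bibitem{TLA2} I.~Timogiannis, G.~Lukes-Gerakopoulos, and T.~A. Apostolatos. Spinning test body orbiting around a Kerr black hole: Comparing spin supplementary conditions for circular equatorial orbits. arXiv:2206.11149, 2022.

\bibitem{Plyatsko} R.~Plyatsko and O.~Stefanyshyn. Mathisson equations: Non-oscillatory solutions in a Schwarzschild field. {\em Acta Phys. Pol. B}, 39:23, 2008.

\bibitem{Witzany} V.~Witzany, J.~Steinhoff, and G.~Lukes-Gerakopoulos. Hamiltonians and canonical coordinates for spinning particles in curved space-time. {\em Class. Quant. Grav.}, 36:075003, 2019.

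\bibitem{Moser} J.~Moser. On the volume elements on a manifold. {\em Trans. Amer. Math. Soc.}, 120:286, 1965.

\bibitem{Neishtadt} A.~I. Neishtadt. The separation of motions in systems with rapidly rotating phase. {\em J. Appl. Math. Mech.}, 48:133, 1984.

\bibitem{Kruskal} M.~Kruskal. Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic. {\em J. Math. Phys.}, 3:806, 1962.

\bibitem{AV} M.~Avenda\~no Camacho and Yu.~Vorobiev. On the global structure of normal forms for slow-fast Hamiltonian systems. arXiv:1302.3301, 2013.

\bibitem{KW} K.~U. Kristiansen and C.~Wulff. Exponential estimates of symplectic slow manifolds. arXiv:1208.4219, 2012.

\bibitem{BH} J.~W. Burby and E.~Hirvijoki. Normal stability of slow manifolds in nearly-periodic Hamiltonian systems. arXiv:2104.02190, 2021.

\bibitem{Marsat} S.~Marsat. Cubic order spin effects in the dynamics and gravitational wave energy flux of compact object binaries. {\em Class. Quant. Grav.}, 32:085008, 2015.

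\bibitem{Spohn} H.~Spohn. The critical manifold of the Lorentz-Dirac equation. {\em Europhys. Lett.}, 50:287, 2000.

\bibitem{MTW} M.~Mohseni, R.~W. Tucker, and C.~Wang. On the motion of spinning test particles in plane gravitational waves. arXiv:gr-qc/0308042.

\bibitem{Wang} K.~Wang. Analytic solution for the motion of spinning particles in plane gravitational wave spacetime. arXiv:2601.21438, 2026.

\bibitem{Andrzejewski} K.~Andrzejewski. Dynamics of spinning particles in pp-wave spacetimes. arXiv:2602.24267, 2026.

\bibitem{KruskalSegur} M.~D. Kruskal and H.~Segur. Asymptotics beyond all orders in a model of crystal growth. {\em Stud. Appl. Math.}, 85:129, 1991.

\end{thebibliography}

\end{document}
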